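\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\dbar}{\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
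\numberwithin{equation}{section}

\begin{document}

\title[Foliations with trivial canonical class: a short proof]{A short proof of the structure theorem for codimension one foliations with numerically trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Druel and Ou on codimension one foliations with canonical singularities and numerically trivial canonical class on projective klt varieties. Once the algebraic part of the foliation is split off, weighted Bergman spaces on the leaves produce a flat subsheaf, and then a vector field, which determines the structure. The proof stays in characteristic zero and assumes no previously known case of the theorem.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Projective varieties with numerically trivial canonical class are among the building blocks of birational geometry, and the Beauville--Bogomolov theorem describes them up to finite covers. Foliations with numerically trivial canonical class play the same role in the birational geometry of foliations. They arise as minimal models, so one has to allow the ambient variety to have klt singularities.

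In codimension one their structure is known. Touzet \cite{Tou08} treated regular foliations, and Loray, Pereira and Touzet \cite{LPT18} treated foliations with canonical singularities on projective manifolds. Druel \cite{Dru21} passed to varieties with canonical singularities when the canonical class of the foliation is torsion. Druel and Ou \cite{DO} completed the klt case. The purpose of this article is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
Let $\sG$ be a codimension one foliation with canonical singularities and $K_\sG\equiv0$ on a complex projective klt variety $X$. Then there is a quasi-\'etale cover $f\colon Y\times Z\to X$ such that $f^{-1}\sG$ is the pull-back of a foliation $\sH$ on $Z$. Here $Y$ is a projective variety with canonical singularities and $K_Y\sim_{\mathbb Z}0$, and $Z$ is a projective klt variety, with canonical singularities if $X$ has canonical singularities. Moreover, there are two possibilities.
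\begin{enumerate}
\item $Z$ is a smooth curve and $\sH=0$, so that $f^{-1}\sG$ is induced by the projection to $Z$.
\item $Z$ is an equivariant compactification of a commutative algebraic group of dimension at least $2$, the foliation $\sH$ is induced by a Lie subgroup of codimension one, and $\sH\cong\sO_Z^{\dim Z-1}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, the divisor $K_\sG$ is torsion.
\end{cor}

Theorem \ref{thm:main} differs from \cite[Theorem 1.1]{DO} in one point. There $Z$ is said to have canonical singularities for every klt variety $X$. This is a slip: Remark \ref{rem:example} gives a counterexample on a toric surface.

\medskip

The proofs in \cite{LPT18,Dru21,DO}, which are the only ones we know of, rely on reduction modulo $p$. In \cite{Dru21,DO}, either $\sG$ is defined by a closed twisted rational $1$-form or it is closed under $p$-th powers for almost all $p$, and one argues separately according to the numerical dimension of $X$. These cases call for arithmetic algebraicity theorems, Touzet's uniformization by polydisc quotients, a study of foliations on Mori fiber spaces, and orbifold versions of the Baum--Bott and Camacho--Sad formulas.

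Our proof needs neither these tools nor this division into cases. After splitting off the algebraic part, we may assume that a very general point lies on no algebraic curve tangent to $\sG$. A dimension count gives a section on $X\times X$ that vanishes to very high order along the diagonal in the direction of the leaves. Since $\sG$ has codimension one, the resulting point of high multiplicity on a very general leaf is \emph{isolated}. Bergman norms on small pieces of leaves, weighted by this section, therefore do not depend on the chosen pieces in the limit. They glue to a metric of seminegative curvature on a subsheaf of $\sG$, and this metric is flat for degree reasons. This is Proposition \ref{prop:flat}, the main new step. The flat subsheaf yields a vector field tangent to $\sG$, and one such vector field is enough to conclude.

The results that we quote are stated in Sections \ref{sec:fol} and \ref{sec:basic}, and none of them is specific to codimension one or to foliations with trivial canonical class. The deepest are theorems of Campana--P\u aun, Greb--Kebekus--Peternell, Campana and Berndtsson.

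Several ingredients come from earlier work. Proposition \ref{prop:split} is due to Druel \cite[Theorem 1.5 and Proposition 8.14]{Dru21}. We give a short proof of it, whose Step 2 adapts an argument of \cite[Section 5]{LPT18} and \cite[Section 3]{DPPT}. Counting sections along the graph of a foliation is the method of \cite{BM16,Bos01,CP19}; see \cite{Ou25,CaP25} for analytic versions. Lemma \ref{lem:zero} is an elementary zero estimate in the spirit of \cite{EKL95}, and Lemma \ref{lem:local} follows H\"ormander's localization of the Bergman kernel \cite{Hor65}. For nondegenerate metrics, Lemma \ref{lem:flat} goes back to \cite{Rau15,CaP17}; see \cite{CDM26} for a recent flatness criterion of this type. The use of the quasi-Albanese map in Section \ref{sec:closed} is taken from \cite[Section 9]{LPT18}.

\subsection*{Structure of the paper}
Sections \ref{sec:fol} and \ref{sec:basic} contain definitions and quoted results. Section \ref{sec:alg} splits off the algebraic part. The flat subsheaf is constructed in Section \ref{sec:flat} and the vector field in Section \ref{sec:vector}. Section \ref{sec:closed} produces the group action, and Section \ref{sec:proof} puts the pieces together.

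\subsection*{Global conventions}
Varieties are complex and irreducible. For singularities we follow \cite{KM98}. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is \'etale in codimension one. Such covers preserve klt and canonical singularities. Writing $D\equiv0$ presupposes that $D$ is $\QQ$-Cartier.

On a normal projective variety $X$ of dimension $n$ we fix a very ample line bundle $L$, with its Fubini--Study metric and curvature form $\omega$. Degrees and stability refer to $L^{n-1}$. We often omit pull-backs of line bundles and forms from the notation.

\section{Foliations}\label{sec:fol}

\begin{defn}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sG\subseteq T_X$ that is stable under the Lie bracket. Its canonical class is defined by $\sO_X(-K_\sG)\cong\det\sG$. Its \emph{regular locus} is the open subset of $X_\reg$ on which it is a subbundle. We write $\varphi^{-1}\sG$ for its pull-back under a dominant rational map $\varphi$, and $\sG_W$ for its pull-back to a birational model $W$.

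The foliation has \emph{canonical singularities} if $K_\sG$ is $\QQ$-Cartier and, for every projective birational morphism $q\colon W\to X$ with $W$ normal, the exceptional divisor $K_{\sG_W}-q^*K_\sG$ is effective.
\end{defn}

\begin{defn}
A subvariety is \emph{tangent} to $\sG$ if it meets the regular locus and its tangent space at a general point lies in $\sG$. The foliation is \emph{uniruled} if a general point lies on a rational curve tangent to $\sG$. It is \emph{purely transcendental} if a very general point lies on no positive-dimensional subvariety tangent to $\sG$.
\end{defn}

Being purely transcendental, and being non-uniruled, are preserved by pull-back under generically finite dominant maps.

\begin{fact}[{\cite[Section 2.3]{LPT18}}]\label{fact:algpart}
A foliation $\sG$ on a normal projective variety $X$ is the pull-back of a purely transcendental foliation $\sG_B$ under a dominant rational map $X\map B$ with irreducible general fiber. The foliation induced by this map is called the \emph{algebraic part} of $\sG$.
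\end{fact}

\begin{fact}[{\cite[Theorem 4.7]{CP19}}]\label{fact:CP}
A non-uniruled foliation on a projective manifold has pseudo-effective canonical class.
\end{fact}

\section{Basic results}\label{sec:basic}

Here we list the remaining theorems used in the proof.

\subsection{Algebraic geometry}

\begin{fact}\label{fact:models}
Let $X$ be a normal projective variety.
\begin{enumerate}
\item There is a resolution $W\to X$, isomorphic over $X_\reg$, to which all local vector fields lift \cite[Corollary 4.7]{GKK10}.
\item Given a dominant rational map $X\map B$, one can replace $B$ by a smooth projective model such that the image of each prime divisor of $X$ has codimension at most one (flattening, see \cite[Lemma 7.3]{Vie83}).
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Proposition 4.5]{ADK08}}]\label{fact:ADK}
Let $P$ be a line bundle on a variety $S$ with normalization $\nu\colon Y\to S$. Every morphism $\Omega^r_S\to P$ extends to a morphism $\Omega_Y^r\to\nu^*P$.
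\end{fact}

\begin{fact}[{\cite[Theorem 8.2]{Kaw85}}]\label{fact:Kaw}
If $Y$ is projective with canonical singularities and $K_Y\equiv0$, then $K_Y$ is torsion.
\end{fact}

\begin{fact}[{\cite[Theorems 1.5 and 1.14]{GKP16}}]\label{fact:GKP}
A projective klt variety has a quasi-\'etale cover $X$ such that every finite-dimensional complex representation of $\pi_1(X_\reg)$ factors through $\pi_1(X)$.
\end{fact}

\begin{fact}\label{fact:special}
Let $W$ be a projective manifold.
\begin{enumerate}
\item A line bundle $M\subseteq\Omega^p_W$ with $p\ge1$ satisfies $\kappa(M)\le p$. If equality holds, $M$ is called a \emph{Bogomolov sheaf}, and it is generically spanned by $dg_1\wedge\dots\wedge dg_p$ for some rational functions $g_i$ \cite{Bog79}.
\item If $W$ has no Bogomolov sheaf, then every finite-dimensional complex representation of $\pi_1(W)$ has virtually abelian image \cite[Theorems 2.27 and 7.8]{Cam04}.
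\end{enumerate}
\end{fact}

\begin{fact}[\cite{Iit76}]\label{fact:alb}
Let $D$ be a simple normal crossing divisor on a projective manifold $W$. There is a morphism from $W\setminus D$ to a semi-abelian variety, the \emph{quasi-Albanese map}, that induces an isomorphism on $H^1(\,\cdot\,,\CC)$ and pulls invariant $1$-forms back to closed sections of $\Omega^1_W(\log D)$.
\end{fact}

\subsection{$L^2$ theory}
We abbreviate plurisubharmonic to psh. Integrals in $\CC^r$ are taken for the Lebesgue measure $d\lambda$.

\begin{fact}\label{fact:L2}
Let $V\subset\CC^n$ and $\DD\subset\CC^r$ be balls.
\begin{enumerate}
\item If $g$ is holomorphic and $c>0$ satisfies $c\cdot\ord_yg<1$, then $|g|^{-2c}$ is integrable near $y$ \cite{Sko72}.
\item If $\Phi$ is psh on $\DD$ and $\beta$ is a $\dbar$-closed $(0,1)$-form in $L^2(e^{-\Phi})$, then $\beta=\dbar u$ with $\int|u|^2e^{-\Phi}\le C\int|\beta|^2e^{-\Phi}$, where $C$ depends only on $\DD$ \cite{Hor65}.
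\item If $\Phi$ is psh on $V\times\CC^\ell$ and $x_0\in V$, then every holomorphic function on $\{x_0\}\times\CC^\ell$ in $L^2(e^{-\Phi})$ extends to a holomorphic function on $V\times\CC^\ell$ in $L^2(e^{-\Phi})$ \cite{OT87}.
\item Let $\Phi$ be smooth and psh near $V\times\overline\DD$. For $x\in V$, give the Bergman space of $\DD$ the norm of $L^2(e^{-\Phi(x,\cdot)})$. If $\Lambda$ is a finite-dimensional space of continuous linear forms on it, then the square of the dual norm is psh on $V\times\Lambda$ \cite[Theorem 1.1]{Ber09}.
\end{enumerate}
\end{fact}

\section{The algebraic part}\label{sec:alg}

The next proposition reduces Theorem \ref{thm:main} to the purely transcendental case.

\begin{prop}\label{prop:split}
Let $X$ and $\sG$ be as in Theorem \ref{thm:main}. There is a quasi-\'etale cover $f\colon Y\times Z\to X$ such that $Y$ has canonical singularities, $K_Y\sim_{\mathbb Z}0$, and $f^{-1}\sG$ is the pull-back of a purely transcendental foliation $\sH$ on $Z$ with $K_\sH\equiv0$.
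\end{prop}

\begin{proof}
Let $\sA$ be the algebraic part of $\sG$ and let $r$ be its rank. If $r=0$ we take $Y$ to be a point, so assume that $0<r<n$. Choose $X\map B$ as in Facts \ref{fact:algpart} and \ref{fact:models}(2). Let $q\colon W\to X$ be a resolution on which this map becomes a morphism $\pi\colon W\to B$, and let $F$ be a general fiber of $\pi$.

\medskip\noindent\textit{Step 1. The canonical class of $\sA$.}
The sheaf $\sG_W/\sA_W$ agrees with $\pi^*\sG_B$ near $F$. Hence $K_F\sim K_{\sG_W}|_F$, and this class is pseudo-effective because $\sG$ is canonical. So $F$ and $\sA$ are not uniruled. By Fact \ref{fact:CP}, both $K_{\sA_W}$ and $K_{\sG_B}$ are pseudo-effective.

The generic point of a prime divisor that is not $q$-exceptional maps to the regular locus of $\sG_B$, so $d\pi$ induces a morphism $\sG_W/\sA_W\to\pi^*\sG_B$ there. Taking determinants gives
\[
K_{\sG_W}\sim K_{\sA_W}+\pi^*K_{\sG_B}+R\qquad\text{with } q_*R\ge0 .
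\]
Intersecting with $L^{n-1}$, we find $K_{\sA_W}\cdot L^{n-1}=0$. A closed positive current in the class of $K_{\sA_W}$ therefore vanishes where $q$ is an isomorphism. By the support theorem, $K_{\sA_W}\equiv E$ for an effective exceptional divisor $E$. Its coefficients are rational, since exceptional prime divisors are numerically independent.

As $X$ has rational singularities, $\Pic^0(W)=\Pic^0(X)$, and this group is divisible. Thus $K_\sA-P$ is torsion for some $P\in\Pic^0(X)$. We replace $X$ by the associated cyclic quasi-\'etale cover, and choose $W$ and $B$ again. The foliation $\sA$ remains non-uniruled, so the argument just given yields
\[
\sO_X(K_\sA)\cong P,\qquad \sO_W(K_{\sA_W})\cong P\otimes\sO_W(E),
\]
with $E$ effective and exceptional. Restriction of forms to the leaves defines a morphism $v\colon\Omega^r_X\to P$. The divisor $E$ defines a section $\tau$ of $\sO_W(K_{\sA_W})\otimes P^{-1}$. It is a $P^{-1}$-valued $r$-form along the leaves, and $v(\tau)=1$.

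\medskip\noindent\textit{Step 2. The form $\tau$ is the restriction of some $\sigma\in H^0(W,\Omega^r_W\otimes P^{-1})$.}
Write $\omega^r=\sum a_{IJ}\,dz_I\wedge d\bar z_J$ in local coordinates of the projective space containing $X$. The expressions $\sum a_{IJ}\,v(dz_I)\,d\bar z_J$ define a smooth $\dbar$-closed $P$-valued $(0,r)$-form $\gamma$ on $W$; both gluing and closedness can be checked over $X_\reg$. On $F$ we have $\tau\wedge\gamma=\omega^r$.

The line bundle $P$ is Hermitian flat on $W$. By Hodge theory, $\gamma$ is $\dbar$-cohomologous to $\bar\sigma$ for some $\sigma\in H^0(W,\Omega^r_W\otimes P^{-1})$. Stokes' formula gives $\int_F\tau\wedge\bar\sigma=\int_F\omega^r>0$, so $\sigma|_F\ne0$. The function $v(\sigma)$ is holomorphic on $X_\reg$, hence it is a nonzero constant. We rescale $\sigma$ so that $v(\sigma)=1$.

\medskip\noindent\textit{Step 3. Isotriviality.}
Let $X'$ be the normalization of the image of $W$ in $X\times B$. Over a dense open set $B^\circ\subseteq B$, the morphism $X'\to B$ is flat, each fiber $Y_b$ is the normalization of the closure of a leaf, and $\pi^{-1}(b)\to Y_b$ is a resolution. By Fact \ref{fact:ADK}, $v$ induces a morphism $\Omega^r_{Y_b}\to P|_{Y_b}$. Since $v(\tau)=1$, the form $\tau$ has no zero on the smooth locus of $Y_b$. It is also holomorphic on the resolution. So $Y_b$ has canonical singularities and $K_{Y_b}\sim P|_{Y_b}$.

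Where $X'\to B$ is smooth over $B^\circ$, the vectors $\xi$ such that $\iota_\xi\sigma$ restricts to zero on the fiber form a complement to the relative tangent bundle. Local vector fields on $B^\circ$ thus lift outside a subset of codimension two, and then everywhere by normality. Their flows show that $X'$ is analytically locally trivial over $B^\circ$.

Let $Y$ be the fiber resolved by $F$, and set $L_Y=L|_Y$. This line bundle is ample, so $\Aut(Y,L_Y)$ is a linear algebraic group. It is finite because $Y$ is not uniruled. Moreover,
\[
h^0(Y,T_Y)\ge h^0(F,\Omega_F^{r-1}\otimes P^{-1})=h^{r-1}(F,P)=h^1(F,\sO_F(E))\ge h^1(Y,\sO_Y).
\]
Here we use, in turn, the relation $K_Y\sim P|_Y$, Hodge symmetry, Serre duality, and the Leray spectral sequence together with the fact that $E|_F$ is effective and exceptional over $Y$. The homomorphism $\Aut^0(Y)\to\Pic^0(Y)$, $g\mapsto g^*L_Y\otimes L_Y^{-1}$, has finite kernel and is therefore surjective. It follows that $(Y_b,L|_{Y_b})\cong(Y,L_Y)$ for all $b\in B^\circ$.

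The scheme of such isomorphisms is a torsor under the finite group $\Aut(Y,L_Y)$ over the generic point of $B$. A connected component gives a Galois extension $\CC(B_1)$ of $\CC(B)$ with group $\Gamma\subseteq\Aut(Y,L_Y)$. Over $\CC(B_1)$, the polarized generic fiber of $X'$ becomes $(Y,L_Y)$, and $\Gamma$ acts diagonally.

\medskip\noindent\textit{Step 4. The product.}
Let $X_1$ be the normalization of $X$ in the function field of $Y\times B_1$, so that $X=X_1/\Gamma$. Choose the model $B_1$ by applying Fact \ref{fact:models}(2) to $X_1\map B_1$. We claim that the birational map $\varphi\colon X_1\map Y\times B_1$ contracts no prime divisor $D$. If $D$ dominates $B_1$, this holds because $\varphi^{-1}$ is a morphism over the generic point of $B_1$.

Otherwise $D$ maps onto a divisor $D_1\subset B_1$. Its image in $X$ does not dominate $B$, and so it is generically a union of leaves of $\sA$. Near a general point of $D$, the map $X_1\to X$ therefore reads $(t,z,y)\mapsto(t^e,z,y)$, where $D=\{t=0\}$ and $\sA$ is spanned by the $\partial/\partial y_i$. Hence this point lies on an $r$-dimensional submanifold of $D$ that maps to a point of $B_1$ and on which $\sigma$ is nonzero. By Hartogs' theorem, the flat bundle $P$ and the holomorphic form $\sigma$ pull back to the whole manifold $F\times B_1$. So the image of our submanifold in $F\times B_1$ has dimension $r$. Thus $D$ maps onto $F\times D_1$, and the claim follows.

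Let $M$ be the Weil divisor class on $Y\times B_1$ obtained by pulling back $L$ under $\varphi^{-1}$. It agrees with $L_Y$ on the generic fiber, so $M\sim L_Y+N$ for a divisor $N$ on $B_1$. By the claim,
\[
H^0(X_1,mL)=H^0(Y\times B_1,mM)=H^0(Y,mL_Y)\otimes H^0(B_1,mN).
\]
For large $m$ these sections embed $X_1$, and the image is the Segre product of $Y$ with the image $Z$ of $B_1$ under $|mN|$. So $X_1\cong Y\times Z$. The group $\Gamma$ acts diagonally, and faithfully on each factor. Both factors have positive dimension, so the action is free in codimension one and $Y\times Z\to X$ is quasi-\'etale.

Let $\sH$ be the pull-back of $\sG_B$ under the generically finite map $Z\map B$. It is purely transcendental, and $\sG$ and $\sH$ have the same pull-back to $Y\times Z$. Restricting to $\{y\}\times Z$ with $y\in Y_\reg$ shows that $K_\sH\equiv0$. Finally, Fact \ref{fact:Kaw} allows us to replace $Y$ by a cyclic quasi-\'etale cover with $K_Y\sim_{\mathbb Z}0$.
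\end{proof}

\section{Flat subsheaves}\label{sec:flat}

This section contains the main step of the proof. The variety $X$ only needs to be normal.

\begin{prop}\label{prop:flat}
Let $\sG$ be a purely transcendental codimension one foliation with $K_\sG\equiv0$ on a normal projective variety $X$ of dimension $n\ge2$. Then $\sG$ is semistable, and it has a nonzero subsheaf that is a Hermitian flat vector bundle outside a closed subset of codimension at least two.
\end{prop}

We keep these assumptions for the whole section and set $r=n-1$. Among the nonzero saturated subsheaves of $\sG$ of maximal slope, let $\sE$ have minimal rank. Then $\sE$ is stable and $\deg\sE\ge0$. Let $U\subseteq X_\reg$ be the open set on which $\sE\subseteq\sG\subset T_X$ are subbundles. Its complement has codimension at least two. We will show that $\deg\sE=0$ and that $\sE|_U$ is Hermitian flat.

\subsection{An auxiliary section}
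For $x\in U$, we write $\ord^\sG_x$ for the order of vanishing at $x$ of the restriction of a section to the local leaf through $x$.

\begin{lemma}\label{lem:section}
For every integer $j\ge1$ there are an integer $m\ge1$ and a nonzero section $s\in H^0(X,L^m)\otimes H^0(X,L^m)$ on $X\times X$ such that $\ord^\sG_x s(x,\cdot)\ge jm$ for all $x\in U$.
\end{lemma}

\begin{proof}
Let $R^k$ be the space of sections with $\ord^\sG_xs(x,\cdot)\ge k$ for all $x\in U$. The Taylor term of degree $k$ embeds $R^k/R^{k+1}$ in $H^0(U,S^k\sG^*\otimes L^{2m})$. Fixing an injection $\sG^*\subseteq(L^a)^{\oplus r}$, we obtain
\[
\dim R^0/R^{jm}\le\sum_{k<jm}\binom{k+r-1}{r-1}h^0(X,L^{ak+2m})=O(m^{2n-1}).
\]
Since $\dim R^0$ grows like $m^{2n}$, the space $R^{jm}$ is nonzero for large $m$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $t\in H^0(X,L^m)$ be nonzero, and let $d=L^n$ be the degree of $X$. Then the set $\Sigma=\{x\in U:\ord^\sG_xt>md\}$ is Zariski closed in $U$, and its irreducible components are tangent to $\sG$.
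\end{lemma}

\begin{proof}
The set $\Sigma$ is cut out by the derivatives of $t$ of order at most $md$ along $\sG$. A component that is not tangent to $\sG$ contains a germ of smooth curve transverse to $\sG$. The leaves are hypersurfaces, so there are local coordinates $(z,y_1,\dots,y_r)$ in which the leaves are the level sets of $z$ and the curve is $\{y=0\}$. Then $t\in(y_1,\dots,y_r)^{md+1}$. The divisor of $t$ would have a point of multiplicity greater than its degree $md$, which is impossible.
\end{proof}

\subsection{Three analytic lemmas}
Given a ball $\DD\subset\CC^r$ centered at $0$ and a bounded psh function $\Phi$ on it, set
\[
N_{\DD,\Phi}(v)=\sup\Big\{|df_0(v)|^2: f\in\sO(\DD),\ \int_\DD|f|^2e^{-\Phi}\le1\Big\},\qquad v\in\CC^r .
\]
This is the squared norm of the linear form $f\mapsto df_0(v)$, so it is a positive definite Hermitian form in $v$.

\begin{lemma}\label{lem:local}
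Let $\BB\Subset\DD$ be balls centered at $0$.
\begin{enumerate}
\item We have $N_{\DD,\Phi}\le N_{\BB,\Phi}\le C N_{\DD,\Phi}$, with $C$ independent of $\Phi$.
\item Let $\Phi_\delta$ be bounded psh functions on $\DD$ that decrease to $\Phi_0$ as $\delta\downarrow0$. Assume that $e^{-\Phi_0}$ is locally integrable on $\BB\setminus\{0\}$, and that $\Phi_0\le(r+1)\log|y|^2+O(1)$ near $0$. Then $N_{\BB,\Phi_\delta}(v)/N_{\DD,\Phi_\delta}(v)\to1$ for every $v\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that a holomorphic germ $u$ such that $|u|^2|y|^{-2(r+1)}$ is integrable vanishes to order at least two at $0$.

Let $0\le\chi\le1$ be a smooth function with compact support in $\BB$ that equals $1$ near $0$, and let $A$ be the support of $\dbar\chi$. Given $f\in\sO(\BB)$, solve $\dbar u=f\dbar\chi$ on $\DD$ by Fact \ref{fact:L2}(2), with the weight $\Phi+(r+1)\log|y|^2$. Then $\tilde f=\chi f-u$ is holomorphic on $\DD$ and $d\tilde f_0=df_0$. In the norms of $L^2(e^{-\Phi})$ we have
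\begin{equation}\label{eq:ext}
\|\tilde f\|_\DD\le\|f\|_\BB+C'\|f\|_A,
\end{equation}
with $C'$ independent of $\Phi$ and $f$. This gives the second inequality in (1), and the first one is obvious.

For (2), let $f_\delta$ be a function of norm $1$ that realizes $N_{\BB,\Phi_\delta}(v)$. It is orthogonal to all functions $f$ with $df_0(v)=0$. The $f_\delta$ form a normal family; let $g$ be a limit along a sequence $\delta\to0$. By Fatou's lemma $g\in L^2(e^{-\Phi_0})$, so $dg_0=0$. The functions $f_\delta e^{-\Phi_\delta/2}$ converge weakly in $L^2(\BB)$ to $ge^{-\Phi_0/2}$, and the functions $ge^{-\Phi_\delta/2}$ converge strongly to the same limit. Hence
\[
0=\int_\BB f_\delta\,\bar g\,e^{-\Phi_\delta}\longrightarrow\int_\BB|g|^2e^{-\Phi_0},
\]
and $g=0$. So $f_\delta\to0$ uniformly on $A$. As $e^{-\Phi_0}$ is integrable on $A$, we get $\|f_\delta\|_A\to0$, and (2) follows from \eqref{eq:ext}.
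\end{proof}

\begin{lemma}\label{lem:bound}
Let $\vartheta$ be a continuous real $(1,1)$-form on $U$, and let $O\subseteq U$ be a nonempty open set for the analytic topology. The continuous functions $u$ on $U$ with $dd^cu\ge-\vartheta$ and $u|_O\le0$ are locally uniformly bounded above.
\end{lemma}

\begin{proof}
Let $x\in U$. A general linear curve section of $X$ through $x$ is smooth, connected and contained in $U$, and we can choose one that meets $O$. Moving it slightly gives a compact family of such curves $S$ that covers a neighborhood of $x$. Green's formula bounds $\int_S(\max_Su-u)\,\omega$ independently of $u$ and $S$. This integral is at least $\max_Su\cdot\int_{S\cap O}\omega$, so $\max_Su$ is bounded above.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $h$ be a locally bounded measurable field of positive semidefinite Hermitian forms on $\sE|_U$. Assume that $v\mapsto h(v,v)$ agrees almost everywhere with a nonzero psh function on the total space of $\sE|_U$. Then $\deg\sE=0$ and $\sE|_U$ is Hermitian flat.
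\end{lemma}

\begin{proof}
\textit{Step 1. The kernel of $h$ is algebraic.}
In a trivialization over a ball $V$, let $h_\eta$ be the sum of $\eta\,\mathrm{Id}$ and of the convolution of $h$ with a smoothing kernel of radius $\eta$. This is a smooth metric and $h_\eta(v,v)$ is psh, so it is Griffiths seminegative. The same then holds for its exterior powers. Letting $\eta\to0$, we see that $\log(\wedge^ph)(w,w)$ is, almost everywhere, either psh or identically $-\infty$. Since $U$ is connected, $h$ has constant rank $p\ge1$ almost everywhere.

Thus $(\wedge^ph)(w,w)=|a_x(w)|^2$ on $\wedge^p\sE|_V=V\times\CC^\ell$, where $a_x$ is a decomposable $p$-form that defines the subspace $\ker h_x$. Apply Fact \ref{fact:L2}(3) to the psh function that agrees almost everywhere with
\[
\log|a_x(w)|^2+(\ell+\tfrac12)\log(1+|w|^2).
\]
For almost every $x_0$, it extends $a_{x_0}$ to a holomorphic function $b(x,w)$ of finite norm. For almost every $x$, the quotient $b(x,\cdot)/a_x$ is square integrable against $(1+|w|^2)^{-\ell-1/2}$, hence entire, and hence constant. So $b(x,\cdot)$ is a holomorphic family of linear forms, not identically zero, and proportional to $a_x$ for almost every $x$.

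Consequently $\ker h$ agrees almost everywhere with a meromorphic family of subspaces of $\sE|_U$. Meromorphic functions on $U$ are rational by Levi's extension theorem, so this family comes from a saturated subsheaf $\sE'\subsetneq\sE$.

\medskip\noindent\textit{Step 2. The kernel is zero.}
The form $h$ descends to $\sQ=\sE/\sE'$. On the open subset of $U$ where $\sQ$ is locally free, the logarithm of its determinant in a local frame is psh by Step 1. This gives a closed positive current $T$ representing $-c_1(\sQ)$ there. Slicing by linear curve sections shows that $\int T\wedge\omega^{n-1}=-\deg\sQ$, so $\deg\sQ\le0$. But $\sE$ is stable and $\deg\sE\ge0$. Hence $\sE'=0$, $\deg\sE=0$ and $T=0$. In particular $\log\det h$ is pluriharmonic on $U$, and $h^{-1}$ is locally bounded.

\medskip\noindent\textit{Step 3. The metric is flat.}
The entries of $h$ are linear combinations of bounded psh functions, so their first derivatives are locally square integrable. Hence $h_\eta^{-1}\partial h_\eta$ converges to $\theta=h^{-1}\partial h$ in $L^2_{\mathrm{loc}}$. The curvature $\dbar(h_\eta^{-1}\partial h_\eta)$ is Griffiths seminegative, so its norm is locally at most a constant times the Laplacian of $\log\det h_\eta$. This nonnegative function tends to $0$ as a distribution, and therefore in $L^1_{\mathrm{loc}}$. So $\dbar\theta=0$. The equation $dh=h\theta+\theta^*h$ now shows that $h$ is smooth, and its curvature $\dbar\theta$ vanishes.
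\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
It is enough to construct a field of forms $h$ as in Lemma \ref{lem:flat}.

\medskip\noindent\textit{Step 1. Local forms.}
Choose locally finite covers of $U$ by coordinate balls $V_i'\Subset V_i\Subset U$, $i\ge1$, with the following properties. The closure of $V_i$ lies in a chart with coordinates $(z,y_1,\dots,y_r)$ in which the leaves are the level sets of $z$. There is a ball $\DD_i\subset\CC^r$ centered at $0$ such that the translate $x+y$ in the last $r$ coordinates stays in this chart for $x\in\overline V_i$ and $y\in\overline\DD_i$. Finally $L$ is trivial on the chart, with metric $e^{-\psi_i}$. Thus $x+\DD_i$ is a neighborhood of $x$ in its leaf.

Since $K_\sG\equiv0$, the line bundle $\sO_U(K_\sG)$ has a flat Hermitian metric, as one sees on a resolution. Let $e^{\phi_i}$ be the squared norm of $dy_1\wedge\dots\wedge dy_r$. Then $\phi_i$ is pluriharmonic, and the measure $\mu=e^{-\phi_i}d\lambda(y)$ on the leaves does not depend on the chart.

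Let $j>nd$ be an integer, and take $m$ and $s$ from Lemma \ref{lem:section}. Set $c=n/(jm)$ and $\varepsilon=cm=n/j$. For $\delta\ge0$, $x\in V_i$ and $y\in\DD_i$, put
\[
\Phi_{i,\delta}(x,y)=c\log\big(\|s(x,x+y)\|^2+\delta\big)+\varepsilon\psi_i(x)+\varepsilon\psi_i(x+y)+\phi_i(x+y).
\]
In the trivialization of $L$, the first three terms add up to $c\log\big(|s|^2+\delta e^{m\psi_i(x)+m\psi_i(x+y)}\big)$. So $\Phi_{i,\delta}$ is psh, and it is smooth for $\delta>0$. For $\delta>0$ and $v\in\sG_x=\CC^r$, define
\[
N_i(x,v)=N_{\DD_i,\Phi_{i,\delta}(x,\cdot)}(v).
\]
By Fact \ref{fact:L2}(4), $N_i$ is psh on the total space of $\sG|_{V_i}$, and hence on that of $\sE|_{V_i}$.

\medskip\noindent\textit{Step 2. Comparison on overlaps.}
We claim that there are constants $C_i$, independent of $j$ and $\delta$, such that
\begin{equation}\label{eq:compare}
\Big|\log\frac{N_k(x,v)}{N_i(x,v)}\Big|\le C_i
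\qquad\text{and}\qquad
\limsup_{\delta\to0}\Big|\log\frac{N_k(x,v)}{N_i(x,v)}\Big|\le C_i\,\varepsilon
\end{equation}
for all $k$ and all $v\neq0$. The first inequality is claimed for all $x\in V_i\cap V_k$, and the second for almost all $x\in V_i\cap V_k$.

Choose a ball $\BB\Subset\DD_i$ centered at $0$ such that, for all $x\in V_i\cap V_k$, the set $x+\BB$ lies in the piece of leaf used to define $N_k(x,\cdot)$. The measures that define $N_i$ and $N_k$ both equal $(\|s\|^2+\delta)^{-c}\mu$ up to a factor $e^{O(\varepsilon)}$. Restricting functions to $x+\BB$ therefore gives
\begin{equation}\label{eq:restrict}
N_k(x,v)\le e^{O(\varepsilon)}N_{\BB,\Phi_{i,\delta}(x,\cdot)}(v).
\end{equation}
By Lemma \ref{lem:local}(1) and symmetry, the first inequality follows.

Now let $x$ be very general, so that $s(x,\cdot)\ne0$ and no positive-dimensional subvariety through $x$ is tangent to $\sG$. By Lemma \ref{lem:zero}, the function $g(y)=s(x,x+y)$ has order at most $md$ at every point $y\ne0$ close to $0$. Since $cmd=nd/j<1$, Fact \ref{fact:L2}(1) shows that $|g|^{-2c}$ is locally integrable on $\BB\setminus\{0\}$, after shrinking $\BB$. Shrinking $\BB$ does not affect \eqref{eq:restrict}. On the other hand, $c\cdot\ord_0g\ge cjm=r+1$. So Lemma \ref{lem:local}(2) applies, and the second inequality follows from \eqref{eq:restrict} and symmetry.

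By \eqref{eq:compare}, dominated convergence and a diagonal argument, we can choose $\delta=\delta_j>0$ for each $j$ so that the resulting forms $N_{i,j}$ satisfy
\begin{equation}\label{eq:glue}
\log(N_{k,j}/N_{i,j})\longrightarrow0\quad\text{in $L^1_{\mathrm{loc}}$ on the total space of $\sE|_{V_i\cap V_k}$, as $j\to\infty$,}
\end{equation}
for all $i$ and $k$.

\medskip\noindent\textit{Step 3. Passing to the limit.}
Fix a smooth metric $|\cdot|$ on $\sE|_U$, and set
\[
u_{i,j}(x)=\max_{0\ne v\in\sE_x}\big(\log N_{i,j}(x,v)-\log|v|_x^2\big),\qquad x\in V_i.
\]
The metric $N_{i,j}$ is Griffiths seminegative, so $\log N_{i,j}$ is psh. In a local trivialization, the functions $x\mapsto\log|v|^2_x$ have Hessians bounded uniformly in $v$. Hence $dd^cu_{i,j}$ has a lower bound independent of $j$. Also $|u_{k,j}-u_{i,j}|\le C_i$ on $V_i\cap V_k$.

Choose smooth functions $-C_i-1\le\chi_i\le0$ that equal $0$ on $V'_i$ and $-C_i-1$ near $\partial V_i$, and set
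\[
u_j(x)=\max_{i\,:\,x\in V_i}\big(u_{i,j}(x)+\chi_i(x)\big).
\]
The $i$-th term does not realize the maximum near $\partial V_i$. So $u_j$ is continuous on $U$, and $dd^cu_j\ge-\vartheta$ for a continuous form $\vartheta$ independent of $j$.

Multiply all the forms $N_{i,j}$ by a constant depending only on $j$, so that $\sup_{V_1'}u_{1,j}=0$. Then $u_j\le C_1$ on $V'_1$. By Lemma \ref{lem:bound}, for each $i$ the nonnegative psh functions $N_{i,j}$ are locally uniformly bounded on $\sE|_{V_i}$. Along a subsequence they converge in $L^1_{\mathrm{loc}}$ for every $i$, and the limits are psh functions given by fields $h_i$ of semidefinite Hermitian forms.

By \eqref{eq:glue}, the $h_i$ glue to a field $h$ on $\sE|_U$. If $h_1$ were zero, the mean value inequality would force $N_{1,j}\to0$ locally uniformly, contrary to the normalization. So Lemma \ref{lem:flat} applies. It shows that $\sE|_U$ is Hermitian flat and that the maximal slope of $\sG$ is zero, which means that $\sG$ is semistable.
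\end{proof}

\section{Vector fields}\label{sec:vector}

We next show that the flat subsheaf has finite monodromy when $X$ is klt.

\begin{prop}\label{prop:vector}
Let $\sG$ be a purely transcendental codimension one foliation with $K_\sG\equiv0$ on a projective klt variety $X$ of dimension $n\ge2$. Then the pull-back of $\sG$ to some quasi-\'etale cover has a nonzero global section.
\end{prop}

\begin{proof}
The assumptions are preserved by quasi-\'etale covers, so we may take $X$ as in Fact \ref{fact:GKP}. The flat bundle given by Proposition \ref{prop:flat} then extends to a Hermitian flat vector bundle $\sE$ on $X$, and $\sE\subseteq\sG$ because $\sG$ is reflexive. Let $q\colon W\to X$ be a resolution as in Fact \ref{fact:models}(1), so that $q^*\sE\subset T_W$.

\medskip\noindent\textit{Step 1. The manifold $W$ has no Bogomolov sheaf.}
Suppose that $M\subseteq\Omega^p_W$ is one, generically spanned by $dg_1\wedge\dots\wedge dg_p$.

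If $p<n$, the general fibers of $(g_1,\dots,g_p)$ have positive dimension, so they are not tangent to $\sG$. As $\sG$ has codimension one, the forms $dg_i$ remain generically independent on $\sG$. We get a nonzero map $q_*M\to(\wedge^p\sG^*)^{**}$. The source has positive degree since $\kappa(M)>0$, while the target is semistable of degree zero. This is impossible.

If $p=n$, then $K_W$ is big. Let $e$ be the rank of $\sE$, so that $0<e<n$. Then $\sO_W(K_W)\otimes\det q^*\sE$ is a big line bundle contained in $\Omega_W^{n-e}$, contrary to Fact \ref{fact:special}(1).

\medskip\noindent\textit{Step 2. Reduction to a line bundle.}
The map $\pi_1(W)\to\pi_1(X)$ is onto, so the monodromy group of $\sE$ is virtually abelian by Fact \ref{fact:special}(2). After an \'etale cover of $X$, to which Step 1 applies equally, this group is abelian and torsion free. Then $\sG$ contains a Hermitian flat line bundle $P$ whose character $\chi$ has torsion free image. If $\chi$ is trivial we are done. Assume that it has infinite order. Then $H^0(W,P^{-i})=0$ for all $i\ge1$.

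We also have $H^1(W,P^{-1})=0$. By Hodge theory, it is enough to show that every cocycle of $\pi_1(W)$ with coefficients in $\chi^{-1}$ is a coboundary. In other words, every affine action on $\CC$ with linear part $\chi^{-1}$ must have a fixed point. By Fact \ref{fact:special}(2), a subgroup of finite index acts through an abelian group. This subgroup contains an element with nontrivial linear part, and it fixes the unique fixed point of that element. So $\pi_1(W)$ has a finite orbit, whose barycenter is a fixed point.

\medskip\noindent\textit{Step 3. The contradiction.}
Let $\xi\in H^0(W,T_W\otimes P^{-1})$ be the nonzero twisted vector field given by $P\subseteq\sG$. Let $a\colon W\to S$ be the Stein factorization of the Albanese map. The character $\chi$ is trivial on the torsion of $H_1(W,\mathbb Z)$, so $P=a^*P_S$ for a line bundle $P_S$. Since $H^0(W,P^{-1})=0$, all holomorphic $1$-forms vanish on $\xi$. Hence $\xi$ is tangent to the fibers of $a$.

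Let $A$ be a very ample line bundle on $W$ with transition functions $g_{ik}$. The cocycle $\xi(g_{ik})/g_{ik}$ is a coboundary because $H^1(W,P^{-1})=0$. So there is an operator $\nabla\colon A\to A\otimes P^{-1}$ with $\nabla(gt)=\xi(g)t+g\nabla t$. It induces an $\sO_S$-linear map $a_*A\to a_*A\otimes P_S^{-1}$. The coefficients of its characteristic polynomial lie in $H^0(S,P_S^{-i})=0$ for $i\ge1$, so this map is nilpotent.

Embed a general fiber $F$ of $a$ by $H^0(F,A)$. Then $\xi|_F$ is the restriction of the vector field defined by a nilpotent matrix, and its nonconstant orbits are algebraic curves tangent to $\sG$. This contradicts pure transcendence.
\end{proof}

\section{Closed rational $1$-forms and group actions}\label{sec:closed}

A single vector field tangent to the foliation now determines its structure.

\begin{prop}\label{prop:group}
Let $\sG$ be a purely transcendental codimension one foliation with $K_\sG\equiv0$ on a normal projective variety $X$ of dimension $n\ge2$. Assume that $H^0(X,\sG)\ne0$. Then $\sG\cong\sO_X^{n-1}$, the variety $X$ is an equivariant compactification of a commutative algebraic group, and $\sG$ is induced by a Lie subgroup of codimension one.
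\end{prop}

\begin{proof}
\textit{Step 1. A closed form.}
The flow of a nonzero section of $\sG$ preserves $\sG$, and so does its Zariski closure in $\Aut^0(X)$. The general orbits of this algebraic group have positive dimension, so they are not tangent to $\sG$. Its Lie algebra therefore contains a vector field $\eta$ that is not tangent to $\sG$ and satisfies $[\eta,\sG]\subseteq\sG$.

Let $\alpha$ be the rational $1$-form that vanishes on $\sG$ and satisfies $\alpha(\eta)=1$. Then $d\alpha$ vanishes on pairs of sections of $\sG$, and on pairs formed by $\eta$ and a section of $\sG$. So $\alpha$ is closed.

\medskip\noindent\textit{Step 2. The sheaf $\sG$ is trivial.}
Take a resolution $W\to X$ on which the polar set $D$ of $\alpha$ has simple normal crossings. Near a general point of a component $\{t=0\}$ of $D$, write $\alpha=t^{-k}\alpha_0$ with $k\ge1$ and $\alpha_0$ nowhere zero. Closedness gives $k\,dt\wedge\alpha_0=t\,d\alpha_0$, so this component is tangent to the foliation. Consequently the restriction to the foliation of a section of $\Omega^1_W(\log D)$ has no poles, and it defines a section of $\sG^*$ on $X$.

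Let $F$ be a component of a very general fiber of the quasi-Albanese map of $W\setminus D$. By Fact \ref{fact:alb}, the class of $\alpha$ in $H^1(W\setminus D,\CC)$ restricts to zero on $F$. Thus $\alpha|_F=dg$ for a holomorphic function $g$. This function has moderate growth at infinity, so it is algebraic. Its level sets are tangent to $\sG$. By pure transcendence, $F$ is a point or a curve generically transverse to $\sG$. In both cases, the differential of the quasi-Albanese map is generically injective on $\sG$.

Hence there are closed logarithmic forms $\beta_1,\dots,\beta_{n-1}$ that generically span $\sG^*$. Their wedge product is a nonzero section of $\sO_X(K_\sG)$, and its divisor is zero because $K_\sG\equiv0$. So $(\beta_1,\dots,\beta_{n-1})\colon\sG\to\sO_X^{n-1}$ is an isomorphism in codimension one, and therefore everywhere.

\medskip\noindent\textit{Step 3. The group.}
Let $\xi_1,\dots,\xi_{n-1}$ be the dual basis of $\sG$. These vector fields commute, because $\beta_k([\xi_i,\xi_j])=-d\beta_k(\xi_i,\xi_j)=0$. Let $G\subseteq\Aut^0(X)$ be the Zariski closure of the Lie subgroup that they generate. It is a connected commutative algebraic group.

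The orbit of a very general point under $G$ is algebraic and contains the leaf through this point. It is not tangent to $\sG$, so it has dimension $n$ and is open. As $G$ is commutative, the stabilizer of the point acts trivially on this orbit, and hence is trivial. So $X$ is an equivariant compactification of $G$, and the $\xi_i$ span a hyperplane in the Lie algebra of $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f\colon Y\times Z\to X$ and $\sH$ from Proposition \ref{prop:split}. The open set $Y_\reg\times Z$ is klt, and it is canonical if $X$ is. The same therefore holds for $Z$. The foliation $\sH$ has codimension one.

If $\dim Z=1$, we are in case (1). If $\dim Z\ge2$, Proposition \ref{prop:vector} allows us to replace $Z$ by a quasi-\'etale cover on which $\sH$ has a nonzero section. Proposition \ref{prop:group} then gives case (2).
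\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In both cases $f^*K_\sG\sim K_{f^{-1}\sG}\sim0$. Pushing forward gives $(\deg f)K_\sG\sim0$.
\end{proof}

\begin{rem}\label{rem:example}
The factor $Z$ need not have canonical singularities. Let $X=\mathbb P(1,1,3)$, and let $\sG$ be generated by the vector field $x\partial_x+\sqrt2\,y\partial_y$ of the torus. On $X$ and on its minimal resolution $\mathbb F_3$, this field vanishes only at the fixed points of the torus, so both foliations have trivial canonical class. On $\mathbb F_3$ the singular points are linear with irrational ratio of eigenvalues, hence canonical \cite[Fact I.2.4]{McQ08}. Thus $X$ and $\sG$ satisfy the assumptions of Theorem \ref{thm:main}.

The smooth locus of $X$ is the total space of a line bundle over $\mathbb P^1$, so $X$ has no nontrivial quasi-\'etale cover. Being singular, $X$ is not a product of curves. Hence $Z=X$, and its singular point has discrepancy $-1/3$.
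\end{rem}

\end{document}
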